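\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dt}{^{\rm det}}
\allowdisplaybreaks

\begin{document}

\title[$R$-bounded stochastic convolutions]{$R$-bounded stochastic convolutions\\ beyond Banach lattices and UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Neerven, Veraar and Weis proved that stochastic convolution operators with
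scalar kernels are $R$-bounded in certain Banach lattices with type $2$. We
remove the lattice structure. For deterministic integrands, the condition $(S_p)$
of stochastic maximal regularity holds in a Banach space if and only if the
space has type $2$ and its positive quadratic forms obey a Hardy--Littlewood
inequality. The full lattice result, with adapted integrands, is extended to
noncommutative $L^q$-spaces, $2\le q<\infty$, and to a class of spaces of
functions on the binary tree which fail the UMD property. Condition $(S_p)$ thus
does not imply UMD, although it does imply superreflexivity.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic maximal $L^p$-regularity is the linear estimate behind much of the
theory of nonlinear parabolic SPDEs \cite{AV}. Its derivation from a bounded
$H^\infty$-calculus \cite{NVW12} passes through a property of the state space
$X$ alone, the $R$-boundedness of the operators
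\[
 S_k^HG(t)=\int_0^t k(t-s)G(s)\,dW_H(s),\qquad t\ge0.
\]
Here $W_H$ is a cylindrical Brownian motion in a Hilbert space $H$. Let $M$ be
the centred Hardy--Littlewood maximal operator, and let $\K$ consist of all
$k\in L^2(\R_+)$ such that $k^2*f\le Mf$ a.e.\ for all simple $f\ge0$. Fix
$2<p<\infty$. We say that $X$ satisfies $(R_p)$ if, for every $H$, the family
$\{S_k^H:k\in\K\}$ is $R$-bounded from $L^p_\F(\R_+\times\Omega;\gamma(H,X))$ to
$L^p(\R_+\times\Omega;X)$. The weaker condition $(S_p)$ asks this only for
$H=\R$ and the kernels $k_h=h^{-1/2}\one_{(0,h)}$, $h>0$. A superscript `det'
means that only deterministic integrands are admitted. In UMD spaces this makes
no difference.

Van Neerven, Veraar and Weis \cite[Theorem 7.2]{NVW15} proved $(R_p)$ for Banach
lattices with type $2$ whose $2$-concavification $X^2$ has a dual with the
Hardy--Littlewood property. They also showed that it fails in $\ell^2(\ell^4)$.
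Building on \cite{LV}, Lorist, van Neerven, Veraar and Weis \cite{LNVW} showed
that, for UMD spaces with type $2$, condition $(S_p)$ is independent of $p$ and
is equivalent to stochastic maximal regularity of the Laplacian on
$L^q(\R^d;X)$, $2<q<\infty$. The deterministic formulation is studied without
the UMD assumption in \cite{New}.

We ask which Banach spaces satisfy these conditions. Our first main result
(Theorem \ref{thm:char}) is that {\em an arbitrary Banach space satisfies
$(S_p\dt)$ if and only if it has type $2$ and the quadratic Hardy--Littlewood
property}. In this property the positive quadratic forms on $X$ take over the
role of the positive cone of $(X^2)^*$. It forces superreflexivity. For spaces
with property $(\alpha)$, which include all lattices with type $2$, the same
two conditions characterise $(R_p\dt)$. Our second main result (Theorem
\ref{thm:nc}) is that {\em the noncommutative $L^q$-spaces with $2\le q<\infty$
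satisfy $(R_p)$}, although they generally lack property $(\alpha)$.

One would like to conclude that $(S_p)$, or at least $(R_p)$, implies UMD, as
this would make the UMD hypothesis of the theory redundant. Our third main result
(Theorem \ref{thm:tree}) disproves this: {\em there is a Banach space which
satisfies $(R_p)$ for all $2<p<\infty$ and is not UMD}. Related spaces show that
$(R_p\dt)$ implies neither $(S_p)$ nor martingale type $a$ for any prescribed
$a>1$. They are weighted relatives of the James tree space \cite{Ja}. Spaces with
type $2$ but without martingale type $2$ have long been known (see \cite{PX}).
The point here is the maximal inequality.

These spaces also have Garling's property UMD$^+$ \cite{Ga}. Whether UMD$^+$
implies UMD is recorded as an open problem in \cite[Section 2.4]{KLW}. The
relations between UMD, UMD$^+$ and Stein's inequality are the subject of the
recent preprints \cite{Ne,UMD}. We could consult \cite{Ne,New,UMD} only in part.
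We claim no priority for a separation of those three properties as such, or for
anything else that may overlap with these preprints.

We leave two points unsettled: whether property $(\alpha)$ can be dropped from
the characterisation of $(R_p\dt)$, and a characterisation for adapted
integrands outside the class of UMD spaces.

\section{Preliminaries}

All spaces are regarded as real. Throughout, $2<p<\infty$ and $\rho=(p/2)'$ is
the conjugate exponent of $p/2$. We write $(r_n)$ and $(\gamma_n)$ for Rademacher
and Gaussian sequences, and $\E_r$ for the expectation over $(r_n)$.

\subsection{Random sums and stochastic integrals} (See \cite{HNVW,NVW15}.)
We use the Kahane--Khintchine inequalities without comment, as well as the
stability of $R$-bounds under strongly closed absolutely convex hulls. Property
$(\alpha)$ says that the sums $\sum r_m'r_n''x_{mn}$ and $\sum r_{mn}x_{mn}$ have
comparable $L^2$-norms. It implies finite cotype and
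$\gamma(H_1,\gamma(H_2,X))=\gamma(H_1\overline\otimes H_2,X)$. The space $X$ has
UMD$^+$ if $\E\E_r\|\sum r_nd_n\|^p\lesssim\E\|\sum d_n\|^p$ for all martingale
difference sequences. The equivalence
\begin{equation}\label{eq:ito}
 \E\Big\|\int_0^\infty G\,dW_H\Big\|^p\eqsim\E\|G\|^p_{\gamma(L^2(\R_+;H),X)}
\end{equation}
holds for deterministic $G$ in every Banach space, and for adapted $G$ in UMD
spaces. In the latter, an estimate for deterministic integrands may therefore be
applied pathwise to adapted ones.

\begin{lemma}\label{lem:kernel}
If $k\in\K$ and $c_i=2^{-i}\|k\|^2_{L^\infty(2^{-i},2^{1-i})}$, then
$\sum_{i\in\mathbb Z}c_i\le2$.
\end{lemma}
\begin{proof}
For finitely many $i$, choose $E_i\subseteq(2^{-i},2^{1-i})$ of positive measure
and put $f=\sum_i2^{-i}|E_i|^{-1}\one_{-E_i}$. Then $Mf\le2$ near $0$, and
$k^2*f$ is continuous. Hence $\sum_i2^{-i}|E_i|^{-1}\int_{E_i}k^2=k^2*f(0)\le2$.
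Now optimise over the $E_i$.
\end{proof}

\subsection{Quadratic forms}
For a finite-dimensional $E\subseteq X$, let $\mathscr P(E)$ be the cone of
positive semidefinite quadratic forms on $E$, with
$\|b\|=\sup_{\|x\|\le1}b(x)$. Its dual cone consists of the {\em positive
tensors} $Q=\sum_ix_i\otimes x_i$, the pairing being $\lb b,Q\rb=\sum_ib(x_i)$.
Put
\[
 \phi(Q)=\sup\{\lb b,Q\rb:\ b\in\mathscr P(E),\ \|b\|\le1\}.
\]
This functional is monotone and sublinear. For functions $Q$ with values in the
positive tensors,
\begin{equation}\label{eq:dual}
 \|\phi(Q)\|_{p/2}=\sup\Big\{\int\lb B,Q\rb:\ B\in L^\rho(\mathscr P(E)),\ \|B\|_\rho\le1\Big\}.
\end{equation}
For $T\in\gamma(H,E)$ and an orthonormal basis $(h_i)$ we write
$Q_T=\sum_iTh_i\otimes Th_i$ and $b(T)=\lb b,Q_T\rb$. Since
$\sum_nb(T_n)=\E_rb(\sum_nr_nT_n)$,
\begin{equation}\label{eq:lower}
 \phi\Big(\sum_nQ_{T_n}\Big)\le\E_r\Big\|\sum_nr_nT_n\Big\|^2_{\gamma(H,X)}.
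\end{equation}
The next lemma restates the classical description of Gaussian sums in type $2$
spaces by $2$-summing norms. We include the proof.

\begin{lemma}\label{lem:phi}
If $X$ has type $2$ and $Q=\sum_ix_i\otimes x_i$, then
$\phi(Q)\le\E\|\sum_i\gamma_ix_i\|^2\le T_2(X)^2\phi(Q)$.
\end{lemma}
\begin{proof}
The first inequality follows from $\lb b,Q\rb=\E\,b(\sum\gamma_ix_i)$. For the
second, $\psi(Q')=\inf\{\sum\|y_j\|^2:Q'\le\sum y_j\otimes y_j\}$ is sublinear on
the symmetric tensors. By Hahn--Banach there is a linear $b\le\psi$ with
$\lb b,Q\rb=\psi(Q)$. Then $b\ge0$ and $\|b\|\le1$, so $\psi(Q)\le\phi(Q)$.
Covariance domination and type $2$ give
$\E\|\sum\gamma_ix_i\|^2\le T_2(X)^2\psi(Q)$.
\end{proof}

\subsection{Maximal inequalities}\label{ss:max} (See \cite{Bo,HNVW,RF}.)
Let $\Omega_K=\{\pm1\}^K$ carry the uniform measure, and let $\E_i$,
$0\le i\le K$, be the conditional expectation given the first $i$ coordinates.
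For a process $(y_i)$ we write $\bar y_i=\max_{j\le i}|y_j|$, coordinatewise. If
$Y$ is a fixed iteration of $\ell^s$-spaces with exponents in $(1,\infty)$ and
$1<a<\infty$, then martingales on $\Omega_K$ satisfy the {\em lattice Doob
inequality}
\[
 \|\bar y_K\|_{L^a(Y)}\lesssim\|y_K\|_{L^a(Y)}.
\]
By duality, $\|\sum_i\E_if_i\|_{L^a(Y)}\lesssim\|\sum_if_i\|_{L^a(Y)}$ for
$f_i\ge0$. The Fefferman--Stein inequality says that $M$ is bounded on
$L^a(\R;Y)$.

There are three dyadic systems on $\R$ such that each interval of length $2^{-i}$
lies in an interval of length $2^{2-i}$ from one of them. An $L^a$-estimate
involving finitely many generations of one system reduces to $\Omega_K$: approximate
by step functions and treat each of the largest intervals separately.

\section{The quadratic Hardy--Littlewood property}

Forms have no suprema. As in the noncommutative theory \cite{Ju,Mei}, we replace
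the maximal function by a common majorant. Let
$A_hf(t)=\frac1{2h}\int_{t-h}^{t+h}f$.

\begin{definition}
A Banach space $X$ has the {\em quadratic Hardy--Littlewood property}
${\rm QHL}_\rho$ if there is a constant $C$ with the following property. For
every finite-dimensional $E\subseteq X$ and every $B\in L^\rho(\R;\mathscr P(E))$
there is $B^*\in L^\rho(\R;\mathscr P(E))$ such that
$\|B^*\|_\rho\le C\|B\|_\rho$ and, almost everywhere, $A_hB\le B^*$ for all
$h>0$.
\end{definition}

\begin{proposition}\label{prop:equiv}
The following assertions are equivalent. The constants are independent of $E$,
$K$, $h_n$ and of the positive tensor-valued functions $Q_n$.
\begin{enumerate}[\rm(1)]
\item $X$ has ${\rm QHL}_\rho$;
\item $\|\phi(\sum_nA_{h_n}Q_n)\|_{p/2}\lesssim\|\phi(\sum_nQ_n)\|_{p/2}$ on $\R$;
\item for each $B:\Omega_K\to\mathscr P(E)$ there is $B^\sharp$ with
$\E_iB\le B^\sharp$ for all $i$ and $\|B^\sharp\|_\rho\lesssim\|B\|_\rho$;
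\item $\|\phi(\sum_i\E_iQ_i)\|_{p/2}\lesssim\|\phi(\sum_iQ_i)\|_{p/2}$ on $\Omega_K$.
\end{enumerate}
If they hold, then for all $k_1,\dots,k_N\in\K$,
\begin{equation}\label{eq:K}
 \Big\|\phi\Big(\sum_nk_n^2*Q_n\Big)\Big\|_{p/2}\lesssim\Big\|\phi\Big(\sum_nQ_n\Big)\Big\|_{p/2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $T_1,\dots,T_N$ be positivity preserving operators on $L^\rho$. We claim that
every $B$ has a majorant $B^*\ge T_nB$ with $\|B^*\|_\rho\le C\|B\|_\rho$ if and
only if $\|\phi(\sum T_n^*Q_n)\|_{p/2}\le C\|\phi(\sum Q_n)\|_{p/2}$ always
holds. `Only if' follows from \eqref{eq:dual}. Suppose that $B$ has no such
majorant. Then $(T_nB)_n$ lies outside the set
\[
 \{(B'-D_n)_n:\ B',D_n\ge0,\ \|B'\|_\rho\le C\|B\|_\rho\}.
\]
This set is convex and closed, being the sum of a weakly compact convex set and
a closed convex cone. A separating functional $(Q_n)_n$ must be positive, and
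\[
 C\|B\|_\rho\Big\|\phi\Big(\sum Q_n\Big)\Big\|_{p/2}<\sum_n\int\lb T_nB,Q_n\rb
 \le\|B\|_\rho\Big\|\phi\Big(\sum T_n^*Q_n\Big)\Big\|_{p/2}.
\]
This proves the claim, and with it (3)$\Leftrightarrow$(4). It also gives
(2)$\Rightarrow$(1) for finitely many radii. Weak compactness yields all rational
radii, and continuity in $h$ yields the others.

(1)$\Rightarrow$(3): Identify $\Omega_K$ with the dyadic partition of $[0,1)$.
Then $\E_iB\le2A_{2^{-i}}B$, and we take $B^\sharp=2\E_KB^*$.

(4)$\Rightarrow$(2): $A_hQ$ is at most $8$ times the sum of three dyadic
conditional expectations of $Q$, one from each system of Subsection \ref{ss:max}.

Finally, if $k\in\K$ and $x\in E$, then
$k^2(-\,\cdot)*[B(\cdot)(x)]\le M[B(\cdot)(x)]\le B^*(\cdot)(x)$ a.e. Letting $x$
run through a countable dense set and using \eqref{eq:dual}, we obtain
\eqref{eq:K}.
\end{proof}

\begin{proposition}\label{prop:super}
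A space with ${\rm QHL}_\rho$ is superreflexive.
\end{proposition}
\begin{proof}
Suppose not, and let $n=2^{L+1}$. By James's theorem \cite[Chapter 11]{Pi16}
there are $x_1,\dots,x_n$ and $x_1^*,\dots,x_n^*$ of norm at most $1$ with
$\lb x_i,x_j^*\rb=\frac12\one_{i\le j}$. On the span of the $x_i$, put
$B(t)=\lb\cdot,x_j^*\rb^2$ for $t\in[j,j+1)$, $1\le j\le n$, and $B=0$ elsewhere.

Let $t\in[j,j+1)$ with $2^L<j\le n$, and let $y=\sum_{m=1}^Lc_mx_{j-2^m}$. On
$[j-2^m,j-2^{m-1})$ we have $B(\cdot)(y)=\frac14(\sum_{l\ge m}c_l)^2$. Taking
$h=2^{m+1}$ gives, for almost all such $t$,
\[
 \frac1{32}\max_m\Big(\sum_{l\ge m}c_l\Big)^2\le B^*(t)(y)\le\|B^*(t)\|\Big(\sum_m|c_m|\Big)^2.
\]
So the summation operator $\ell^1_L\to\ell^\infty_L$ factors through a Hilbert
space with constant $(32\|B^*(t)\|)^{1/2}$. The best such constant is of order
$\log L$ \cite{KP}. Hence $\|B^*\|_\rho\gtrsim(\log L)^2\|B\|_\rho$, which is
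impossible for large $L$.
\end{proof}

\section{$R$-boundedness of stochastic convolution operators}

\begin{theorem}\label{thm:char}
For a Banach space $X$ and $2<p<\infty$ the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $X$ satisfies $(S_p\dt)$;
\item for every $H$, the family $\{S^H_{k_h}:h>0\}$ is $R$-bounded from
$L^p(\R_+;\gamma(H,X))$ to $L^p(\R_+\times\Omega;X)$;
\item $X$ has type $2$ and ${\rm QHL}_\rho$.
\end{enumerate}
They imply that $X$ is superreflexive. If $X$ has property $(\alpha)$, they are
equivalent to
\begin{enumerate}[\rm(1)]
\item[\rm(4)] $X$ satisfies $(R_p\dt)$.
\end{enumerate}
If $X$ is a UMD space, adapted integrands may be admitted in {\rm(1)}, {\rm(2)}
and {\rm(4)}.
\end{theorem}
\begin{proof}
The implications (2)$\Rightarrow$(1) and (4)$\Rightarrow$(1) are clear, since
$k_h/\sqrt2\in\K$. Superreflexivity is Proposition \ref{prop:super}, and the last
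assertion follows from \eqref{eq:ito}. By density it suffices to consider simple
integrands of finite rank with range in a finite-dimensional space $E$.

(1)$\Rightarrow$(3): Boundedness of $S_{k_1}$ implies type $2$, by
\cite[Proposition 5.1]{NVW15} and the remark following it. For
$b\in\mathscr P(E)$ and $f_n:\R_+\to E$, It\^o's isometry gives
\[
 \Big\lb b,\sum_nk_{h_n}^2*(f_n\otimes f_n)(t)\Big\rb=\E_r\E\,b\Big(\sum_nr_nS_{k_{h_n}}f_n(t)\Big).
\]
Hence (1) and Lemma \ref{lem:phi} give \eqref{eq:K} for the kernels $k_{h_n}$ and
$Q_n=f_n\otimes f_n$. Repeating indices, we may allow arbitrary positive tensors.
By translation and reflection, the estimate holds on $\R$ for both one-sided
averages. Their mean is $A_h$, so Proposition \ref{prop:equiv}(2) holds.

(3)$\Rightarrow$(2): Each $k_h$ is a series, with coefficients of absolute sum
less than $4$, in kernels of the form $2^{-l/2}\one_{(2^l,h')}$ with
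$2^l<h'\le2^{l+1}$. So it suffices to treat such kernels $k_1,\dots,k_N$, with
parameters $(l_n,h_n)$. We order them so that $h_1\ge\dots\ge h_N$, and we realise
$(r_n)$ on $\Omega_N$. Put
\[
 y_l(s)=\sum_{n:\,l_n=l}r_nG_n(s),\qquad i(u)=\#\{n:h_n>u\}.
\]
For $2^l<u<2^{l+1}$ we have
$\sum_nr_nk_n(u)G_n(s)=2^{-l/2}\E_{i(u)}y_l(s)$. For fixed $t$ and fixed signs,
$\sum_nr_nS^H_{k_n}G_n(t)$ is Gaussian. Call its covariance tensor $Q(t,r)$. By
Lemma \ref{lem:phi} we must estimate $\phi(Q)$ in $L^{p/2}(\R\times\Omega_N)$.

Let $B:\R\times\Omega_N\to\mathscr P(E)$ be simple with $\|B\|_\rho\le1$. Take the
majorant $B^\sharp$ in the signs, and then the majorant $B^{\sharp*}$ of
$B^\sharp$ in $t$. By Jensen's inequality,
\[
 \E_r[B(\E_iy)]=\E_r[(\E_iB)(\E_iy)]\le\E_r[(\E_iB)(y)]\le\E_r[B^\sharp(y)].
\]
Consequently
\begin{align*}
 \int\E_r\lb B(t),Q(t)\rb\,dt
 &\le\sum_l2^{-l}\iint_{2^l<t-s<2^{l+1}}\E_r\big[B^\sharp(t)(y_l(s))\big]\,ds\,dt\\
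 &\le4\int\E_r\sum_lB^{\sharp*}(s)(y_l(s))\,ds
 \lesssim\Big\|\phi\Big(\sum_lQ_{y_l}\Big)\Big\|_{p/2}.
\end{align*}
Apply \eqref{eq:lower} with independent signs $r_l'$. As $\sum_lr_l'y_l$ is
distributed like $\sum_nr_nG_n$, assertion (2) follows.

(3)$\Rightarrow$(4): By property $(\alpha)$ and Lemma \ref{lem:phi},
\[
 \E_r\E\Big\|\sum_nr_nS^H_{k_n}G_n(t)\Big\|^p\eqsim\phi\Big(\sum_nk_n^2*Q_{G_n}(t)\Big)^{p/2}.
\]
Now apply \eqref{eq:K} and \eqref{eq:lower}.
\end{proof}

The conditional expectations in the signs perform a triangular truncation.
Compare the use of the triangular contraction property in \cite{LNVW}, and its
derivation from Stein's inequality in \cite{Ne}.

\begin{theorem}\label{thm:nc}
Let $\mathscr M$ be a von Neumann algebra with a normal semifinite faithful
trace, and let $2\le q<\infty$. Then $X=L^q(\mathscr M)$ satisfies $(R_p)$ for all
$2<p<\infty$.
\end{theorem}
\begin{proof}
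The Hilbert space case $q=2$ is covered by \cite{NVW15}, so let $q>2$. The space
$X$ is UMD and has type $2$. The noncommutative Khintchine inequality
\cite[Section 9.8]{Pi03} gives
\[
 \phi\Big(\sum x_i\otimes x_i\Big)\eqsim\Big\|\sum x_i^*x_i\Big\|_{q/2}+\Big\|\sum x_ix_i^*\Big\|_{q/2}.
\]
Junge's inequality \cite{Ju} states that
$\|\sum\E_ia_i\|_{q/2}\lesssim\|\sum a_i\|_{q/2}$ for positive $a_i$ in
$L^{q/2}(L^\infty(\Omega_K)\overline\otimes\mathscr M)$. This gives Proposition
\ref{prop:equiv}(4) for $p=q$, so $(S_q)$ holds by Theorem \ref{thm:char}. For UMD
spaces with type $2$, condition $(S_p)$ does not depend on $p\in(2,\infty)$
\cite[Section 4.2]{LNVW}. Hence ${\rm QHL}_\rho$ and \eqref{eq:K} hold for all $p$.

It remains to prove $(R_p\dt)$. Two applications of the Khintchine inequality give
\[
 \E\Big\|\sum_{n,i}r_n\gamma_ix_{ni}\Big\|^2\eqsim\phi\Big(\sum x_{ni}\otimes x_{ni}\Big)
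 +\Big\|\sum e_{ni}\otimes x_{ni}\Big\|_q^2+\Big\|\sum e_{ni}\otimes x_{ni}^*\Big\|_q^2,
\]
where the $e_{ni}$ are matrix units. We apply this to $\sum r_nG_n(s)$ and to
$\sum r_nS^H_{k_n}G_n(t)$, and compare term by term. The first terms are compared
by \eqref{eq:K}. The third terms are obtained from the second by taking adjoints.

Put $C(s)=\sum_{n,i}e_{ni}\otimes G_n(s)h_i$, $P=CC^*$ and
${\bf k}={\rm diag}(k_n)$. The second terms are $\|P(s)\|_{q/2}$ and
$\|\mathscr AP(t)\|_{q/2}$, where
\[
 \mathscr AP(t)=\int{\bf k}(t-s)P(s){\bf k}(t-s)\,ds.
\]
For positive $P$ we have $\|\mathscr AP(t)\|_\infty\le M(\|P\|_\infty)(t)$ and
$\|\mathscr AP\|_1=\sum_nk_n^2*\|P_{nn}\|_1$. Since $M$ is bounded on $L^{p/2}$ and
on $L^\rho$, the linear map $\mathscr A$ is bounded on
$L^{p/2}(\R;L^a(M_N\otimes\mathscr M))$ for $a=\infty$ and $a=1$, uniformly in $N$
and the kernels. Complex interpolation gives $a=q/2$.
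\end{proof}

\section{A counterexample}

Let $\mathscr T$ be the tree of finite strings of signs, and let $|u|$ be the
length of $u\in\mathscr T$. A {\em segment of order $o\ge0$} is a chain $J$ of
$2^o$ consecutive vertices whose first vertex $u_J$ has length divisible by
$2^o$. Its last vertex is $w_J$. A {\em block} $\La$ is the set of all segments
with a given order $o(\La)$ and a given first vertex $u_\La$.

Fix $2<q<\infty$ and
\[
 \tfrac12-\tfrac1q<\beta<1-\tfrac1q.
\]
For a function $h$ on the segments put
\[
 \|h\|_Z=\Big(\sum_\La2^{-\beta q\,o(\La)}\max_{J\in\La}|h(J)|^q\Big)^{1/q}.
\]
A finitely supported function $x$ from $\mathscr T$ to a Hilbert space $\HH$
defines a function on segments by $x(J)=\sum_{u\in J}x(u)$. Let $X(\HH)$ be the
completion of these functions under $\|x\|_Z$, and put $X=X_{q,\beta}=X(\R)$. For
each order, a vertex lies on segments of exactly one block. So the unit vectors
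$e_u$ all have the same finite norm.

\begin{theorem}\label{thm:tree}
The space $X=X_{q,\beta}$ has the following properties.
\begin{enumerate}[\rm(1)]
\item It has type $2$, property $(\alpha)$ and {\rm UMD}$^+$, and it satisfies
$(R_p\dt)$ for all $2<p<\infty$.
\item It is not a UMD space, and it fails martingale type $a$ if $a>1/(1-\beta)$.
\item If $\beta<\frac12$, it fails $(S_p)$ for all $2<p<\infty$.
\item If $\beta>1-\frac1q-\frac{q-2}{32q^2}$, it satisfies $(R_p)$ for all
$2<p<\infty$.
\end{enumerate}
\end{theorem}

For example, (4) applies to $q=4$ and $\beta=0.748$. Taking $q$ near $2$ and
$\beta$ near $0$ in (2) shows that superreflexivity in Theorem \ref{thm:char}
cannot be improved to any fixed martingale type $a>1$. Part (4) is proved in
Section \ref{sec:adapted}.

\begin{proof}[Proof of Theorem \ref{thm:tree}, parts (2) and (3)]
Let $N=2^K$. For $1\le n<N$ put
\[
 x_n=e_{(r_1,\dots,r_{n-1},1)}-e_{(r_1,\dots,r_{n-1},-1)},\qquad d_n=r_nx_n.
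\]
The $d_n$ are uniformly bounded martingale differences. The initial strings of
$(r_1,\dots,r_{N-1})$ form a segment $I$ of order $K$, and $d_n(I)=1$. Hence
\[
 \Big\|\sum_nd_n\Big\|\ge(N-1)N^{-\beta}.
\]
The sum of $g=\sum(-1)^nd_n$ over any segment has modulus at most $2$, and at most
$2N$ blocks of each order meet the support of $g$. So $\|g\|\lesssim N^{1/q}$. Since
$1-\beta>1/q$, this proves (2).

For (3), let $g_n$ be the normalised increments of $W$ over consecutive intervals
of length $1/(2N)$ in $(0,\frac12)$. Take $r_n={\rm sign}\,g_n$, and let
$G=\sqrt{2N}x_n$ on the $n$-th interval and $G=0$ elsewhere. Then $G$ is adapted
and $\|G\|_p\lesssim N^{1/2}$. For $\frac12<t<1$ we have
$S_{k_1}G(t)=\sum g_nx_n$, whose norm is at least $N^{-\beta}\sum|g_n|$. So
$S_{k_1}$ is unbounded if $\beta<\frac12$.
\end{proof}

For (1) we need some notation. Let $v=(q/2)'$, so that $1/v=1-2/q$. Fix
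$0<\e\le1/q$ with
\begin{equation}\label{eq:eps}
 \e+1/v<2\beta.
\end{equation}
Then $(1-2\e)v\ge1$. If $\beta\ge\frac12$ we take $\e=1/q$.

A {\em weight} is a finitely supported family $\lambda=(\lambda_J)$ of nonnegative
numbers. Put
\[
 b_\lambda(h)=\sum_J2^{-2\beta o(J)}\lambda_J|h(J)|^2,\qquad
 \|\lambda\|_*=\Big(\sum_\La\Big(\sum_{J\in\La}\lambda_J\Big)^v\Big)^{1/v}.
\]
Then $\|h\|_Z^2=\sup\{b_\lambda(h):\|\lambda\|_*\le1\}$. For random weights we
write $\|\lambda\|_\rho$ for the $L^\rho$-norm of $\|\lambda\|_*$.

For $0\le d\le o(\La)$, let $\La_d$ be the set of blocks of order $o(\La)-d$ whose
first vertex lies on a segment of $\La$. These first vertices fill $2^d$
generations of descendants of $u_\La$. Put
$|h|_{\La,d}^q=\sum_{\La'\in\La_d}\max_{J\in\La'}|h(J)|^q$. For fixed $d$, each
block belongs to exactly one set $\La_d$, and therefore
\begin{equation}\label{eq:sum}
 \sum_{\La:\,o(\La)\ge d}2^{-\beta q(o(\La)-d)}|h|_{\La,d}^q=\|h\|_Z^q.
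\end{equation}

The following lemma combines level sets with the Rademacher--Menshov
decomposition.

\begin{lemma}\label{lem:dec}
Let $I$ be a segment and let $\mu:I\to(0,1]$ be nonincreasing along $I$. Call a
segment $J\subseteq I$ {\em flat} if $\mu(w_J)\ge\frac12\mu(u_J)$. Then, for
$\delta>0$ and $x:\mathscr T\to\HH$,
\[
 |x(I)|^2\lesssim_\delta\sum_{d=0}^{o(I)}2^{\delta d}
 \sum_{\substack{J\subseteq I\ {\rm flat}\\ o(J)=o(I)-d}}\mu(u_J)^{-\delta}|x(J)|^2.
\]
\end{lemma}
\begin{proof}
For $j\ge0$, the set $\{2^{-j-1}<\mu\le2^{-j}\}$ consists of consecutive
vertices. It is the disjoint union of the maximal segments it contains. These are
flat, and there are at most two of each order. Apply the Cauchy--Schwarz
inequality with the summable coefficients $2^{-\delta j}2^{-\delta d}$.
\end{proof}

\begin{lemma}\label{lem:khin}
For finite sequences $x=(x_n)$ in $X(\HH)$,
\[
 \E\Big\|\sum r_nx_n\Big\|^2_{X(\HH)}\eqsim\E\Big\|\sum\gamma_nx_n\Big\|^2_{X(\HH)}
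 \eqsim\|x\|^2_{X(\ell^2(\HH))}=\sup_{\|\lambda\|_*\le1}\sum_nb_\lambda(x_n).
\]
In particular, $X$ has type $2$ and property $(\alpha)$.
\end{lemma}
\begin{proof}
The lower bounds follow as in \eqref{eq:lower}, and Rademacher sums are dominated
by Gaussian sums. So we only need an upper bound for $g=\sum\gamma_nx_n$.

Fix $\La$, let the random segment $I\in\La$ maximise $|g(I)|$, and put
$\mu(u)=\P(u\in I)$. By H\"older's inequality,
\[
 \E\big[\one_{J\subseteq I}|g(J)|^2\big]\lesssim\mu(u_J)^{1-\e}|x(J)|^2.
\]
If $\La'\in\La_d$, then $\sum_{J\in\La'}\mu(w_J)=\mu(u_{\La'})$. So $\La'$ contains
at most two flat segments when $\mu(u_{\La'})>0$. Lemma \ref{lem:dec} gives
\[
 \E|g(I)|^2\lesssim\sum_d2^{\e d}\sum_{\La'\in\La_d}\mu(u_{\La'})^{1-2\e}\max_{J\in\La'}|x(J)|^2
 \le\sum_d2^{(\e+1/v)d}|x|_{\La,d}^2.
\]
The last step uses H\"older's inequality, $(1-2\e)v\ge1$, and the fact that $\mu$
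sums to $1$ over each generation. Now pass to $q$-th moments, multiply by
$2^{-\beta o(\La)}$, and take the $\ell^q$-norm over $\La$. By Minkowski's
inequality, \eqref{eq:sum} and \eqref{eq:eps},
\[
 (\E\|g\|^q)^{1/q}\lesssim\sum_d2^{(\e+1/v-2\beta)d/2}\|x\|_{X(\ell^2(\HH))}\lesssim\|x\|_{X(\ell^2(\HH))}.
\]
Type $2$ follows from $b_\lambda(x_n)\le\|x_n\|^2$. Property $(\alpha)$ follows by
applying the estimate twice.
\end{proof}

For a weight $\lambda$ put
\[
 \nu^\La[\lambda](u)=\sum_{I\in\La,\,u\in I}\lambda_I,\qquad
 m^\La[\lambda]=\sum_{I\in\La}\lambda_I.
\]
Given a random weight $\lambda$ on $\Omega_K$, we write
$\nu_i^\La=\nu^\La[\E_i\lambda]$ and $m_i^\La=m^\La[\E_i\lambda]$. These are
nonnegative martingales. The next proposition is the main step. Its proof
divides a martingale by a power of a running maximum, in the manner of Garsia
\cite{Gar}.

\begin{proposition}\label{prop:major}
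Let $\lambda$ be a random weight on $\Omega_K$. For every family $m'=(m'_\La)$ of
nonnegative random variables and every $i$ there is a random weight
$\kappa_i[m']$ with the following properties.
\begin{enumerate}[\rm(1)]
\item At each point of $\Omega_K$, if a weight $\lambda'$ satisfies
$\nu^\La[\lambda']\le\bar\nu_i^\La$ and $m^\La[\lambda']\le m'_\La$ for all $\La$,
then $b_{\lambda'}\le b_{\kappa_i[m']}$ on $X(\HH)$.
\item $\|\kappa_K[m']\|_\rho\lesssim\|\lambda\|_\rho^{1-\e/2}\|m'\|_{L^\rho(\ell^v)}^{\e/2}$.
\item The weights $\kappa_i:=\kappa_i[\bar m_i]$ are adapted and nondecreasing in
$i$. Moreover $b_{\E_i\lambda}\le b_{\kappa_i}$ and
$\|\kappa_K\|_\rho\lesssim\|\lambda\|_\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\em Step 1.} Fix $\La$ and $\La'\in\La_d$. Put $y_i=\nu_i^\La(u_{\La'})$ and
$y_i(J)=\nu^\La_i(w_J)$ for $J\in\La'$, so that $y_i=\sum_Jy_i(J)$. Let
$c=(1+\e)/2$. If $y_0=0$, all these processes vanish and we put $z^\La(J)=0$.
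Otherwise put $\bar y_{-1}=y_0$ and
\[
 z^\La_i(J)=y_i(J)\bar y_{i-1}^{-c}+\sum_{j<i}y_j(J)\big(\bar y_{j-1}^{-c}-\bar y_j^{-c}\big).
\]
Its increments are $(y_i(J)-y_{i-1}(J))\bar y_{i-1}^{-c}$, so it is a martingale.
All terms are nonnegative, so $y_j(J)\le z^\La_j(J)\bar y_j^{\,c}$ for all $j$. Hence
\begin{equation}\label{eq:z1}
 \bar\nu_i^\La(w_J)^2\,\bar\nu^\La_i(u_J)^{-1-\e}\le\bar z^\La_i(J)^2.
\end{equation}
On $\Omega_K$ we have $y_j\le2y_{j-1}$, and therefore
\begin{equation}\label{eq:z2}
 \sum_{J\in\La'}z^\La_K(J)\le2\bar y_K^{1-c}+2c\int_0^{\bar y_K}x^{-c}\,dx
 \lesssim\bar\nu^\La_K(u_{\La'})^{(1-\e)/2}.
\end{equation}

{\em Step 2.} Define $\kappa_i[m']=C\sum_{d\ge0}\kappa_i^{(d)}$ by
\[
 \kappa^{(d)}_i(J)=2^{(\e-2\beta)d}\,(m'_\La\bar m_i^\La)^{\e/2}\,\bar z_i^\La(J)^2,
\]
where $\La$ is the unique block such that the block of $J$ belongs to $\La_d$.

Let $\lambda'$ be as in (1). Apply Lemma \ref{lem:dec}, with $\delta=\e/2$ and
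$\mu=\bar\nu_i^\La/\bar m_i^\La$, to each $I\in\La$ with $\lambda'_I>0$. Sum the
results against $\lambda'_I$. Up to a constant, a flat segment $J$ of order
$o(\La)-d$ receives a coefficient of at most
\[
 2^{\e d}\,\nu^\La[\lambda'](w_J)\,\big(\bar m_i^\La/\bar\nu_i^\La(u_J)\big)^{\e/2}.
\]
We have $\nu^\La[\lambda'](w_J)\le\bar\nu^\La_i(w_J)^{1-\e/2}(m'_\La)^{\e/2}$. By
flatness and \eqref{eq:z1}, the coefficient is thus
$\lesssim2^{\e d}(m'_\La\bar m^\La_i)^{\e/2}\bar z^\La_i(J)^2$. Multiplying by
$2^{-2\beta o(\La)}$ and summing over $\La$ proves (1), for a suitable $C$.

{\em Step 3.} Fix $d$, and put $a=1-\e$ and
$V(\La,\La')=\sum_{J\in\La'}\bar z_K^\La(J)^2$. In the mixed norms below the
indices are, from the outside in, $\La$, $\La'\in\La_d$ and $J\in\La'$. H\"older's
inequality gives
\[
 \|\kappa_K^{(d)}\|_\rho\le2^{(\e-2\beta)d}\|m'\|^{\e/2}_{L^\rho(\ell^v)}
 \|\bar m_K\|^{\e/2}_{L^\rho(\ell^v)}\|V\|_{L^{\rho/a}(\ell^{v/a}(\ell^v))}.
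\]
Apply the lattice Doob inequality to $z$ in
$L^{2\rho/a}(\ell^{2v/a}(\ell^{2v}(\ell^2)))$, then \eqref{eq:z2}, and then the
lattice Doob inequality again, noting that $av>1$. This gives
\[
 \|V\|_{L^{\rho/a}(\ell^{v/a}(\ell^v))}
 \lesssim\|\bar\nu^\La_K(u_{\La'})\|^a_{L^\rho(\ell^v(\ell^{av}))}
 \lesssim\|\nu^\La_K(u_{\La'})\|^a_{L^\rho(\ell^v(\ell^{av}))}
 \le2^{d/v}\|\lambda\|_\rho^a.
\]
The last step holds because $\nu_K^\La$ sums to $m_K^\La$ over each of the $2^d$
generations. Also $\|\bar m_K\|_{L^\rho(\ell^v)}\lesssim\|\lambda\|_\rho$. By
\eqref{eq:eps} we can sum over $d$, which proves (2). Part (3) follows from (1),
(2) and the formula for $\kappa_i^{(d)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}, part (1)]
By Lemmas \ref{lem:phi} and \ref{lem:khin},
\begin{equation}\label{eq:phiZ}
 \phi(Q)\eqsim\sup_{\|\lambda\|_*\le1}\lb b_\lambda,Q\rb.
\end{equation}
Let $Q_i$ be positive tensor-valued functions on $\Omega_K$, formed from finitely
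supported vectors. If $\|\lambda\|_\rho\le1$, then
\[
 \E\Big\lb b_\lambda,\sum_i\E_iQ_i\Big\rb=\sum_i\E\lb b_{\E_i\lambda},Q_i\rb
 \le\E\Big\lb b_{\kappa_K},\sum_iQ_i\Big\rb\lesssim\Big\|\phi\Big(\sum_iQ_i\Big)\Big\|_{p/2}.
\]
By density, Proposition \ref{prop:equiv}(4) holds. Theorem \ref{thm:char} now
gives $(R_p\dt)$.

For UMD$^+$ it suffices to consider martingales $f_n=\E_{i_n}f$, with
$i_1<i_2<\dots$ and $f$ on $\Omega_K$ taking finitely supported values. Indeed, a
simple martingale can be realised on a cube $[0,1]^N$ with the coordinate
filtration, and conditioning on small dyadic cubes approximates it by martingales
of this form.

Let $d_n$ be the differences and $\bar f(J)=\max_n|f_n(J)|$. Then
$\E_{i_m}\sum_{n\ge m}d_n(J)^2\le5\,\E_{i_m}\bar f(J)^2$. As $\kappa$ is adapted and
nondecreasing, summation by parts gives
\[
 \E\sum_nb_\lambda(d_n)\le\E\sum_nb_{\kappa_{i_n}}(d_n)\le5\,\E\,b_{\kappa_K}(\bar f)
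 \lesssim\|\lambda\|_\rho\|\bar f\|^2_{L^p(Z)}.
\]
The lattice Doob inequality in $L^p(\ell^q)$, applied to the functions
$2^{-\beta o(\La)}\max_{J\in\La}|f(J)|$, gives
$\|\bar f\|_{L^p(Z)}\lesssim\|f\|_{L^p(X)}$. Taking the supremum over $\lambda$ and
using Lemma \ref{lem:khin} completes the proof.
\end{proof}

\section{Adapted integrands}\label{sec:adapted}

It is asserted in \cite[Theorem 7.1]{NVW15} that deterministic integrands suffice
in all spaces with martingale type $2$. The argument there applies the
deterministic estimate pathwise. We can justify this only by a decoupling
inequality such as \eqref{eq:ito}, which is not available here. We therefore
prove Theorem \ref{thm:tree}(4) directly. Put
\[
 a=\frac1{2v},\qquad\chi=\frac1{8q},\qquad\xi=a\chi=\frac{q-2}{16q^2}.
\]
By assumption we can fix $\theta$ with
\begin{equation}\label{eq:theta}
 1-\tfrac1q-\tfrac\xi2<\theta<\beta.
\end{equation}
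Then $\beta>\frac12$, so $\e=1/q$ and $\chi=\e/8$.

Fix numbers $c_{n,i}\ge0$ for $1\le n\le N$ and $i\in\mathbb Z$, finitely many of
them nonzero, with $\sum_ic_{n,i}\le2$ for each $n$. Put
$c_n(i,j)=\sum_{i\le l\le j}c_{n,l}$. No constant below depends on these numbers.

\subsection{Ranges of scales with small mass}

\begin{lemma}\label{lem:light}
Let $G_n$ be functions on $\Omega_K$ with finitely supported values in $X(H)$,
let $0<\vartheta\le1$, and put
\[
 L(J)^2=\max_{0\le i\le K}\sum_n\sum_{\substack{i\le j\le K\\ c_n(i,j)\le\vartheta}}c_{n,j}\E_j|G_n(J)|^2.
\]
Then $\|L\|_{L^p(Z)}\lesssim\vartheta^\chi\|(G_n)\|_{L^p(X(\ell^2(H)))}$.
\end{lemma}
\begin{proof}
Let $i_J$ be a random index attaining the maximum, and let
$\|\lambda\|_\rho\le1$. Then $\E\,b_\lambda(L)=\sum_n\E\,b_{\lambda^n}(G_n)$, where
\[
 \lambda^n_J=\sum_jc_{n,j}\E_j\big[\lambda_J\one_{i_J\le j}\one_{c_n(i_J,j)\le\vartheta}\big].
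\]
Clearly $\nu^\La[\lambda^n]\le2\bar\nu_K^\La$. We next bound $m^\La[\lambda^n]$
independently of $n$.

Fix $\La$ and write $m(i,j]=\sum_{J\in\La}\lambda_J\one_{i<i_J\le j}$. Define
stopping times by $\sigma_0=-1$ and
\[
 \sigma_{l+1}=\min\big\{j>\sigma_l:\ \E_j\,m(\sigma_l,j]>\sqrt\vartheta\,\bar m^\La_j\big\},
\]
with the value $\infty$ if there is no such $j\le K$. We split the contributions
to $m^\La[\lambda^n]$ into three kinds.
\begin{itemize}
\item Those with $\sigma_l<i_J\le j<\sigma_{l+1}$ for some $l$ add up to at most
$2\sqrt\vartheta\,\bar m_K^\La$.
\item Those with $i_J\le\sigma_l<j<\sigma_{l+1}$ require
$c_n(\sigma_l,j)\le\vartheta$. For fixed $l$ they add up to at most
$\vartheta\,\bar m^\La_{\sigma_{l+1}\wedge K}$.
\item Those with $j=\sigma_l$ require $c_{n,j}\le\vartheta$. For fixed $l$ they add
up to at most $\vartheta\,\bar m^\La_{\sigma_l}$.
\end{itemize}
Hence
\[
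 m^\La[\lambda^n]\le m'_\La:=3\sqrt\vartheta\,\bar m_K^\La+2\vartheta\sum_{l\ge1,\ \sigma_l\le K}\bar m^\La_{\sigma_l}.
\]
By the definition of the stopping times,
$\sqrt\vartheta\sum_l\bar m^\La_{\sigma_l}\le\sum_j\E_jf_j^\La$, where
$f_j^\La=\sum_l\one_{\sigma_l=j}\,m(\sigma_{l-1},j]$ and
$\sum_jf_j^\La\le m_K^\La$. The lattice Doob inequality and its dual give
$\|m'\|_{L^\rho(\ell^v)}\lesssim\sqrt\vartheta$.

By Proposition \ref{prop:major}, $b_{\lambda^n}\le2b_{\kappa_K[m']}$ for all $n$,
and $\|\kappa_K[m']\|_\rho\lesssim\vartheta^{\e/4}=\vartheta^{2\chi}$. Take the
supremum over $\lambda$.
\end{proof}

\subsection{A martingale inequality}
Fix $t>0$ and a finite subset of $\mathscr T$. The {\em windows}
$\Delta_i=[t-2^{1-i},t-2^{-i})\cap[0,t)$ partition $[0,t)$. Write $i(s)$ for the
index of the window containing $s$.

Let $\mathfrak M$ be the class of continuous martingales $\Phi=(\Phi^n)_{n\le N}$
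on $[0,t]$, over any stochastic basis satisfying the usual conditions, such that:
\begin{itemize}
\item $\Phi_0=0$, and $\Phi$ takes values in the $\ell^2_N$-valued functions
supported by the fixed finite set;
\item the quadratic variations satisfy $d[\Phi^n(J)]_s=g^n_s(J)^2\,ds$ with
$g_s^n(J)^2\le C_\Phi\,c_{n,i(s)}$ for some constant $C_\Phi$.
\end{itemize}
Put $g^2=\sum_n(g^n)^2$, $\vartheta_d=2^{-ad/2}$ and
\begin{gather*}
 S(J)^2=\int_0^tg_s(J)^2\,ds,\qquad
 L_d(J)^2=\sup_i\sum_n\sum_{j\ge i,\ c_n(i,j)\le\vartheta_d}\int_{\Delta_j}g^n_s(J)^2\,ds,\\
 R_{\La,d}=|S|_{\La,d}+\vartheta_d^{-\chi}|L_d|_{\La,d}
 +\sup_i\Big(\int_{\Delta_i}|g_s|^2_{\La,d}\,ds\Big)^{1/2},\\
 R_\La(\Phi)=\sum_{d\le o(\La)}2^{\theta d}R_{\La,d},\qquad
 R(\Phi)=\Big(\sum_\La2^{-\beta q\,o(\La)}R_\La(\Phi)^q\Big)^{1/q}.
\end{gather*}
The last series converges uniformly, because $\theta<\beta$ and $L_d=0$ for large
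$d$.

\begin{proposition}\label{prop:mart}
For $\Phi\in\mathfrak M$ we have
$\E\|\Phi_t\|^p_{X(\ell^2_N)}\lesssim\E R(\Phi)^p$.
\end{proposition}

We use two standard tools. The first is Burkholder's good-$\lambda$ method
\cite{Bu}.

\begin{lemma}\label{lem:good}
Let $F$ be $R$ or $R_\La$, and let $Y$ be a seminorm on the state space. Suppose
that $\E Y(\Phi_t)\le C\|F(\Phi)\|_\infty$ for all $\Phi\in\mathfrak M$. Then
$\|Y(\Phi_t)\|_e\lesssim_eC\|F(\Phi)\|_e$ for all $\Phi\in\mathfrak M$ and
$1\le e<\infty$.
\end{lemma}
\begin{proof}
Write $\Phi^s$ for $\Phi$ stopped at time $s$. The process $s\mapsto F(\Phi^s)$ is
continuous, adapted and nondecreasing, and it starts at $0$. Let $\sigma$ be the
first time that $Y(\Phi_s)\ge x$, and $\tau$ the first time that
$F(\Phi^s)\ge\delta x$. For the filtration $(\F_{s\vee\sigma})$ and the measure
$\P(\cdot\,|\,\sigma\le t)$, the process $\Phi^\tau-\Phi^{\tau\wedge\sigma}$ belongs
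to $\mathfrak M$, and its $F$-value is at most $\delta x$. With
$Y^*=\sup_sY(\Phi_s)$, Doob's weak inequality gives
\[
 \P(Y^*>2x,\ F(\Phi)<\delta x)\le C\delta\,\P(Y^*\ge x).
\]
Integrate against $x^{e-1}\,dx$ and choose $C\delta$ small.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $\Psi$ be a continuous Hilbert space-valued martingale on $[0,t]$ which
vanishes up to a stopping time $\zeta$ and satisfies $[\Psi]_t\le1$. For
$0<\eta\le1$ put
\[
 \Gamma(\Psi)=\sup_{s'<s}\frac{|\Psi_s-\Psi_{s'}|^2}{[\Psi]_s-[\Psi]_{s'}+\eta}.
\]
Then $\E\Gamma(\Psi)^\gamma\lesssim_\gamma\eta^{-2}\P(\zeta\le t)$ for all
$\gamma\ge1$.
\end{lemma}
\begin{proof}
Let $\sigma_l=\inf\{s:[\Psi]_s\ge l\eta\}\wedge t$ for $0\le l\le1+1/\eta$. Each
interval $[s',s]$ lies in some $[\sigma_l,\sigma_{l'}]$ with $l<l'$ and
$(l'-l)\eta\le[\Psi]_s-[\Psi]_{s'}+2\eta$. By the Burkholder--Davis--Gundy
inequality, the oscillation of $\Psi$ on $[\sigma_l,\sigma_{l'}]$ has $2\gamma$-th
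moment $\lesssim((l'-l)\eta)^\gamma\P(\zeta\le t)$. Sum over the $O(\eta^{-2})$
pairs $(l,l')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mart}]
It suffices to show, uniformly in $\La$, that
\begin{equation}\label{eq:goal}
 R_\La(\Phi)\le1\ \text{a.s.}\quad\Longrightarrow\quad\E\max_{I\in\La}|\Phi_t(I)|\lesssim1.
\end{equation}
Indeed, Lemma \ref{lem:good} with $e=q$ and summation over $\La$ then give
$\E\|\Phi_t\|^q\lesssim\E R(\Phi)^q$. A second application of the lemma, with
$e=p$, gives the proposition.

{\em Step 1: Decomposition.} Let $I$ be an $\F_t$-measurable maximiser. For
vertices $u$ lying on a segment of $\La$, consider the c\`adl\`ag martingales
\[
 \mu_s(u)=\tfrac12\P(u\in I\,|\,\F_s)+\tfrac12\,2^{|u_\La|-|u|}.
\]
They are nonincreasing along segments and sum to $1$ over each generation. For
$j\ge-1$ let $\zeta_j(u)=\inf\{s\le t:\mu_s(u)>2^{-j-1}\}$, with
$\inf\emptyset=\infty$. We say that $u$ has {\em level} $j\ge0$ at time $s$ if
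$\zeta_j(u)\le s<\zeta_{j-1}(u)$. Only finitely many levels occur. All vertices of
a segment $J$ have level $j$ exactly at the times in
\[
 \Theta_j(J)=[\zeta_j(w_J),\zeta_{j-1}(u_J))\cap[0,t).
\]
For $J\subsetneq I$, let $\hat J$ be the segment of the next order with
$J\subseteq\hat J\subseteq I$. Put $\Theta'_j(J)=\Theta_j(J)\setminus\Theta_j(\hat J)$
and $\Theta_j'(I)=\Theta_j(I)$.

At each time $s$, the segments $J\subseteq I$ with $s\in\Theta'_j(J)$ for some $j$
partition $I$. At most two of them have a given level and a given order. Hence
\[
 \Phi_t(I)=\sum_{j,d}Y_{j,d},\qquad
 Y_{j,d}=\sum_{J\subseteq I,\ o(J)=o(\La)-d}\ \int_{\Theta'_j(J)}d\Phi(J).
\]
This identity holds for each fixed segment of $\La$. The integrals are sums of
increments, so we may evaluate it at the random segment $I$.

Fix $j$ and $d$. Put $D=2^d$, $\vartheta=\vartheta_d$ and $\sigma=D^{-\theta}$, so
that $R_{\La,d}\le\sigma$. From now on $J$ denotes a segment of a block in
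$\La_d$. Each $\Theta'_j(J)$ is a union of at most two half-open intervals, which
we call {\em pieces}. Their left endpoints are among the stopping times
$\zeta_j(w_J)$ and $\zeta_j(w_J)\vee\zeta_{j-1}(u_{\hat J})$, which depend only on
$J$. There are at most $2D$ pieces, and each time lies in at most two of them.

{\em Step 2: The quadratic variation along $I$.} Let
$U=\sum_{J\subseteq I}\int_{\Theta_j(J)}g_s(J)^2\,ds$. By H\"older's inequality,
$U\le D^{1/v}\sigma^2$. We claim that
\begin{equation}\label{eq:U}
 \E U\lesssim D^{1/v}\sigma^22^{-2j/q}.
\end{equation}
For $\La'\in\La_d$ with first vertex $u$, put
$A^u_s=\max_{J\in\La'}[\Phi(J)]_s$. Then
$U\le\sum_u\one_{u\in I}\int_0^t\one_{s<\zeta_{j-1}(u)}\,dA^u_s$. Taking optional
projections and using H\"older's inequality,
\[
 \E U\le2\,\E\sum_u(\bar\mu_t(u)\wedge2^{-j})A_t^u
 \le2\sigma^2\Big(\sum_u\E(\bar\mu_t(u)\wedge2^{-j})^v\Big)^{1/v}.
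\]
Doob's weak inequality gives
$\E(\bar\mu_t(u)\wedge2^{-j})^v\lesssim2^{-j(v-1)}\E\mu_t(u)$. Since
$\sum_u\mu_t(u)=D$ and $(v-1)/v=2/q$, the claim follows.

{\em Step 3: From increments to quadratic variations.} To each $J$ we attach three
martingales. The first is $\Phi(J)$ minus its version stopped at $\zeta_j(w_J)$.
The other two correspond to the two possible left endpoints $\zeta$ from Step 1.
They are the {\em truncated} martingales with coordinates
\[
 \int_0^{\,\cdot}\one_{s>\zeta}\,\one_{c_n(i(\zeta),i(s))\le\vartheta}\,d\Phi^n_s(J),
\]
whose quadratic variation is at most $L_d(J)^2$. All three vanish up to
$\zeta_j(w_J)$ and have quadratic variation at most $\sigma^2$.

Let $\eta=D^{-2}2^{-j}$, and let $\Gamma$ be the maximum of $\Gamma(\Psi/\sigma)$
over all these martingales $\Psi$ and all $J$. The vertices $w_J$ are distinct and
fill $D$ generations. So Doob's weak inequality gives
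$\sum_J\P(\zeta_j(w_J)\le t)\le2^{j+1}D$. By Lemma \ref{lem:mod}, for every
$\gamma\ge1$,
\begin{equation}\label{eq:Gamma}
 \E\Gamma\lesssim_\gamma(2^jD)^{5/\gamma}.
\end{equation}
The squared increment of any of these martingales over an interval is at most
$\Gamma$ times the sum of $\eta\sigma^2$ and its quadratic variation over that
interval.

{\em Step 4: A pathwise estimate.} We split $Y_{j,d}=Y'+Y''+Y'''$. Call a window
{\em crowded} if it contains more than $D^{1-a}$ pieces. There are at most $2D^a$
crowded windows. Let $Y'$ be the contribution of the pieces contained in them.
The pieces inside one window have total quadratic variation at most $2\sigma^2$,
by the last term of $R_{\La,d}$. Hence, by Cauchy--Schwarz,
\[
 |Y'|^2\lesssim\Gamma D\big(\min(U,D^a\sigma^2)+D\eta\sigma^2\big).
\]

Each window meets at most $D^{1-a}+4$ of the remaining pieces. For such a piece
$P$, let $c_n(P)$ be the sum of $c_{n,i}$ over the windows $\Delta_i$ meeting $P$.
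Then $\sum_Pc_n(P)\le10D^{1-a}$. Let the $n$-th coordinate of $Y''$ collect the
remaining pieces with $c_n(P)>\vartheta$. For each $n$ there are at most
$10D^{1-a/2}$ of them. Cauchy--Schwarz in each coordinate gives
\[
 |Y''|^2\lesssim\Gamma D^{1-a/2}\big(U+D\eta\sigma^2\big).
\]

If $c_n(P)\le\vartheta$, then the increment of $\Phi^n(J)$ over $P$ equals that of
the $n$-th coordinate of the truncated martingale started at the left endpoint of
$P$. Also
\[
 \sum_{J\subseteq I}L_d(J)^2\le D^{1/v}|L_d|_{\La,d}^2\le D^{1/v}\vartheta^{2\chi}\sigma^2=D^{1/v-\xi}\sigma^2.
\]
Therefore
\[
 |Y'''|^2\lesssim\Gamma D\big(\min(U,D^{1/v-\xi}\sigma^2)+D\eta\sigma^2\big).
\]
Since $a=1/v-a$, $\xi\le a/2$ and $U\le D^{1/v}\sigma^2$, the three estimates
combine to
\[
 |Y_{j,d}|^2\lesssim\Gamma\big(D\min(U,D^{1/v-\xi}\sigma^2)+2^{-j}\sigma^2\big).
\]

{\em Step 5: Summation.} Let $0<\delta<1$ and use
$\min(x,y)\le x^\delta y^{1-\delta}$. By \eqref{eq:U}, \eqref{eq:Gamma} and
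$(1+1/v)/2=1-1/q$,
\[
 \E|Y_{j,d}|\lesssim D^{-\theta+1-1/q-(1-\delta)\xi/2}\;2^{-\delta j/q}\,(2^jD)^{5/(2\gamma)}.
\]
By \eqref{eq:theta}, this is summable over $j,d\ge0$ if we first choose $\delta$
small and then $\gamma$ large. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}, part (4)]
Let $k_1,\dots,k_N\in\K$, and let $G_n$ be adapted finite rank step processes with
values formed from finitely supported vectors. By truncation we may assume that
the $k_n$ have compact support in $(0,\infty)$. Define $c_{n,i}$ as in Lemma
\ref{lem:kernel}, so that $k_n(t-s)^2\le2^ic_{n,i}$ for almost all $s\in\Delta_i$.
Put $G(s)(J)=(\sum_n|G_n(s)(J)|_H^2)^{1/2}$. For fixed $t$, the martingale
\[
 \Phi^n_s=\int_0^sk_n(t-s')G_n(s')\,dW_H(s'),\qquad0\le s\le t,
\]
belongs to $\mathfrak M$. Lemma \ref{lem:khin} and Proposition \ref{prop:mart} give
\[
 \E\E_r\Big\|\sum_nr_nS^H_{k_n}G_n(t)\Big\|^p\lesssim\E R(\Phi)^p.
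\]
We have $\int_{\Delta_i}|g_s|^2_{\La,d}\,ds\le8M(|G|^2_{\La,d})(t)$. By Minkowski's
inequality and \eqref{eq:sum},
\[
 R(\Phi)\lesssim\sum_{d\ge0}2^{-(\beta-\theta)d}
 \big(\|S\|_Z+\vartheta_d^{-\chi}\|L_d\|_Z+T_d\big),
\]
where
$T_d^q=\sum_{o(\La)\ge d}2^{-\beta q(o(\La)-d)}M(|G|^2_{\La,d})(t)^{q/2}$.

Fix $\omega$ and regard the three terms in brackets as functions of $t$. Each has
$L^p(\R_+)$-norm $\lesssim\|G\|_{L^p(\R_+;Z)}$, uniformly in $d$:
\begin{itemize}
\item For $\|S\|_Z$ this is \eqref{eq:K} combined with \eqref{eq:phiZ}.
\item For $T_d$ it follows from the Fefferman--Stein inequality in
$L^{p/2}(\ell^{q/2})$ and \eqref{eq:sum}.
\item For $\vartheta_d^{-\chi}\|L_d\|_Z$, note that if $f\ge0$, then
$2^i\int_{\Delta_i}f$ is at most $8$ times the sum of the averages of $f$ over the
intervals of length $2^{3-i}$ containing $t$ in the three dyadic systems. After a
shift of the index $i$, Lemma \ref{lem:light} applies to each system.
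\end{itemize}
Finally, $\|G(s)\|_Z^2\lesssim\E_r\|\sum_nr_nG_n(s)\|^2_{\gamma(H,X)}$ by
\eqref{eq:lower} and \eqref{eq:phiZ}. Summing over $d$ and integrating over
$\omega$, we obtain
\[
 \E_r\Big\|\sum_nr_nS^H_{k_n}G_n\Big\|^p_{L^p(\R_+\times\Omega;X)}
 \lesssim\E_r\Big\|\sum_nr_nG_n\Big\|^p_{L^p(\R_+\times\Omega;\gamma(H,X))}.
\]
By density, $X$ satisfies $(R_p)$.
\end{proof}

\end{document}
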